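\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\ip}[2]{\langle #1|#2 \rangle}
\newcommand{\proj}[1]{| #1 \rangle \langle #1 |}
\newcommand{\bracket}[3]{\langle #1|#2|#3 \rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Optimal constants for state discrimination by local measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Lancien and Winter showed that a tensor product of $k$ measurements, each a 4-design, distinguishes any two states with bias at least $C^{-k}$ times a multipartite Hilbert--Schmidt norm of their weighted difference. They obtained $C=\sqrt{18}$, and Montanaro gave a proof by hypercontractivity with a larger constant. We show that the optimal value is $C=\sqrt{4+2\sqrt2}\approx 2.613$, for every $k$. This lies beyond the reach of the fourth moment method used in both earlier proofs. We also find the optimal constant for products of uniform measurements, which answers a question of Lancien. In terms of the ordinary Hilbert--Schmidt norm this constant is $(\ln 2)^k$, and no fixed product measurement does better in large dimension.
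\end{abstract}

\section{Introduction}

To show that a random variable $X$ is not usually close to zero, one often bounds $\E|X|$ from below using moments that can be calculated. The standard tool is the following case of H\"older's inequality, known as the fourth moment method~\cite{berger}:
\begin{equation}\label{eq:berger}
\E|X| \ge \frac{(\E X^2)^{3/2}}{(\E X^4)^{1/2}}.
\end{equation}
One way to prove (\ref{eq:berger}) is to take expectations in the inequality $|x|\ge (3r^2x^2-x^4)/(2r^3)$ and optimise over $r>0$. This suggests how to do better when $X$ is built from several variables whose joint moments are known up to order four. Any quartic polynomial in those variables gives a lower bound on $\E|X|$, provided it lies below $|X|$ on their support. Such \emph{polynomial minorants} are the dual objects of the classical moment problem; see~\cite{karlin}, and~\cite{he} for another application with four moments. In this paper we use them to obtain the sharp form of an inequality in quantum information theory.

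\subsection{Moment comparison in state discrimination}

Suppose that a system is in state $\rho$ with probability $p$ and in state $\sigma$ otherwise, and write $\Delta=p\rho-(1-p)\sigma$. If we perform a POVM $M=(M_i)$ and then guess the state as well as possible, the probability of success exceeds the probability of failure by
\[ \|\Delta\|_M := \sum_i |\tr M_i\Delta|. \]
This is the \emph{bias} of $M$. Every Hermitian operator of trace norm one arises as such a $\Delta$, so we work with arbitrary Hermitian operators. On a $k$-partite space $\C^{n_1}\otimes\dots\otimes\C^{n_k}$, define
\[ \|\Delta\|_{2(k)} := \Big(\sum_{S\subseteq[k]}\|\tr_S\Delta\|_2^2\Big)^{1/2}, \]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. When $M$ is a product of 4-designs (see Section~\ref{sec:designs}), the bias and this norm agree up to a factor independent of the dimensions.

\begin{thm}[Lancien and Winter~\cite{lw}]\label{thm:lw}
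If $M$ is a tensor product of $k$ 4-designs, then every Hermitian $\Delta$ satisfies
\[ 18^{-k/2}\|\Delta\|_{2(k)}\le\|\Delta\|_M\le\|\Delta\|_{2(k)}. \]
\end{thm}

The first result of this kind is due to Ambainis and Emerson~\cite{ae}. For traceless $\Delta$, the constants $1/3$ for one party and $1/\sqrt{153}$ for two parties can be found in the work of Matthews, Wehner and Winter~\cite{mww}. Montanaro~\cite{montanaro} derived the lower bound of Theorem~\ref{thm:lw} from hypercontractivity on the sphere, with $81(1+1/n)$ in place of $18$ in local dimension $n$. This is the first of the three applications in his paper, and the one that concerns us here. Later, Kueng, Zhu and Gross~\cite{kzg} improved the one-party estimate, obtaining $\|\Delta\|_M>0.32\,\|\Delta\|_1/\sqrt{\rank\Delta}$. They also showed that the stabiliser states, which form a 3-design, satisfy no such bound with a constant independent of the dimension. For general $k$ we know of no improvement on Theorem~\ref{thm:lw}.

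\subsubsection{Local 4-designs}

Our main result gives the optimal constant.

\begin{thm}\label{thm:main}
If $M$ is a tensor product of $k$ 4-designs, then every Hermitian $\Delta$ satisfies
\[ \|\Delta\|_M\ge(4+2\sqrt2)^{-k/2}\,\|\Delta\|_{2(k)}. \]
For each $k\ge1$, this is the largest constant that is valid in all local dimensions.
\end{thm}

The factor lost per party is therefore $(4+2\sqrt2)^{-1/2}=\sin(\pi/8)\approx0.383$, compared with $18^{-1/2}\approx0.236$. For one party, the inequality $\|\Delta\|_1\le\sqrt{\rank\Delta}\,\|\Delta\|_2$ shows that $0.32$ in the bound of~\cite{kzg} can be raised to $0.382$.

All the earlier proofs go through (\ref{eq:berger}). We will see that this route cannot give a constant above $10^{-1/2}\approx0.316$, however well the fourth moment is estimated. Our proof uses more information about the design: the joint moments of its overlaps with the eigenvectors of $\Delta$, and the fact that these overlaps are nonnegative.

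\subsubsection{The best product measurement}

The uniform POVM on $\C^n$ is the continuous measurement $(n\proj{\psi}\,d\psi)$, where $d\psi$ is the Haar probability measure on unit vectors. It is a design of every order, so Theorem~\ref{thm:lw} applies to it. Lancien~\cite[Section 6.5]{lancien} asked for the optimal constant for this measurement. Set
\begin{equation}\label{eq:gamma}
\gamma:=\min_{a\ge0}\frac{a-1+2e^{-a}}{\sqrt{1+(1-a)^2}}\approx0.635.
\end{equation}

\begin{thm}\label{thm:uniform}
If $U$ is a tensor product of $k$ uniform POVMs, then every Hermitian $\Delta$ satisfies
\[ \|\Delta\|_U\ge\gamma^k\|\Delta\|_{2(k)}\qquad\text{and}\qquad\|\Delta\|_U\ge(\ln2)^k\|\Delta\|_2. \]
Conversely, fix $k$ and $\epsilon>0$, and let all the local dimensions be sufficiently large. Then for every product POVM $M$ there are Hermitian $\Delta$, $\Delta'$ with $\|\Delta\|_M<(\gamma+\epsilon)^k\|\Delta\|_{2(k)}$ and $\|\Delta'\|_M<(\ln2+\epsilon)^k\|\Delta'\|_2$.
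\end{thm}

The results of~\cite{lw} placed both of these constants between $18^{-k/2}$ and $2^{-k/2}$. Theorem~\ref{thm:uniform} is easier than Theorem~\ref{thm:main}, and the one-party case of its first inequality reduces to a theorem of Murawski~\cite{murawski} on log-concave random variables.

We prove Theorem~\ref{thm:main} in Section~\ref{sec:designs} and Theorem~\ref{thm:uniform} in Section~\ref{sec:uniform}.

\section{The bias of products of 4-designs}\label{sec:designs}

As in~\cite{lw,montanaro}, a \emph{$t$-design} on $\C^n$ is a POVM with elements $M_i=np_i\proj{\psi_i}$, where $(p_i)$ is a probability distribution and the $\ket{\psi_i}$ are unit vectors, such that
\[ \sum_ip_i\proj{\psi_i}^{\otimes t}=\int\proj{\psi}^{\otimes t}\,d\psi. \]
Taking partial traces shows that the same identity holds for all smaller $t$. Throughout this section we write
\[ c:=\sin\frac\pi8,\qquad b_0:=\tan\frac\pi8=\sqrt2-1. \]
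These numbers satisfy $c^2=(2-\sqrt2)/4=b_0^2/(1+b_0^2)$ and $2+b_0=1/b_0$.

Almost all of the work is in the case of one party, which we treat first.

\begin{thm}\label{thm:one}
Let $M$ be a 4-design on $\C^n$ and let $\Delta$ be Hermitian. Then
\[ \|\Delta\|_M\ge c\left((\tr\Delta)^2+\tr\Delta^2\right)^{1/2}. \]
\end{thm}

Let $\Delta=\sum_j\lambda_j\proj{j}$ be a spectral decomposition. Choose $\ket\psi=\ket{\psi_i}$ with probability $p_i$, and let $R$ be an independent Gamma variable with shape parameter $n$. Define
\begin{equation}\label{eq:X}
E_j:=R\,|\ip{j}{\psi}|^2,\qquad X:=\sum_j\lambda_jE_j=R\bracket{\psi}{\Delta}{\psi}.
\end{equation}
Since $\E R=n$, we have $\E|X|=\|\Delta\|_M$. If $\ket\psi$ were Haar distributed, $\sqrt R\ket\psi$ would be a standard complex Gaussian vector up to a phase, and the $E_j$ would be independent exponential variables of mean one. The design property therefore gives
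\begin{equation}\label{eq:moments}
\E\prod_jE_j^{a_j}=\prod_ja_j!\qquad\text{for all integers }a_j\ge0\text{ with }\sum_ja_j\le4.
\end{equation}
In particular, $\E X^2=(\tr\Delta)^2+\tr\Delta^2$. Theorem~\ref{thm:one} thus follows from the next statement.

\begin{prop}\label{prop:moment}
Let $E_1,\dots,E_n$ be nonnegative random variables satisfying (\ref{eq:moments}), and let $X=\sum_j\lambda_jE_j$ with $\lambda_j\in\R$. Then $\E|X|\ge c\,(\E X^2)^{1/2}$.
\end{prop}

To see why (\ref{eq:berger}) is not enough, take $\Delta=\proj{1}-0.7I/n$. As $n\to\infty$, the first four moments of $X$ tend to those of $E_1-0.7$. Hence $\E X^4/(\E X^2)^2\to11.9481/1.09^2>10$, whereas we would need this ratio to be at most $4+2\sqrt2$.

\subsection{Polynomial minorants}

We need three elementary inequalities. In each of them $|x|$ is bounded below by $x$ times an approximation to the sign of $x$, less a correction that is small on average. The first two rest on the identity
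\begin{equation}\label{eq:gap}
|x|-x(1-2\ell^2)=\begin{cases}2x\ell^2&\text{if }x\ge0,\\ 2|x|(1-\ell^2)&\text{if }x<0,\end{cases}
\end{equation}
which shows that a correction is needed only when $x<0$ and $|\ell|>1$. We will also use the following case of the AM--GM inequality:
\begin{equation}\label{eq:amgm}
uw^3\le\tfrac{27}{256}(u+w)^4\qquad(u,w\ge0).
\end{equation}

\begin{lem}\label{lem:A}
Let $x,y\in\R$, $\ell\le1$ and $\nu>0$. In the case $\ell<-1$, assume also that $x\ge y+\nu|\ell|$. Then
\[ |x|\ge x(1-2\ell^2)-\frac{y^4}{12\nu^3}. \]
\end{lem}

\begin{proof}
By (\ref{eq:gap}) we may assume that $x<0$ and $\ell<-1$, so that $|y|\ge|x|+\nu|\ell|$. Using $\ell^2-1\le\frac{2}{3\sqrt3}|\ell|^3$ and (\ref{eq:amgm}),
\[ 2|x|(\ell^2-1)\le\frac{4}{3\sqrt3}|x||\ell|^3\le\frac{3\sqrt3}{64\nu^3}\,y^4\le\frac{y^4}{12\nu^3}.\qedhere \]
\end{proof}

\begin{lem}\label{lem:B}
Let $0.2\le b\le1$, $e\ge-1$ and $y\in\R$. Set $x=b+e+y$ and $\ell=(1+\sqrt2-e)/4-y/8$. Then
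\[ |x|\ge x(1-2\ell^2)-\tfrac1{32}\,y^2(y+e-0.15)^2. \]
\end{lem}

\begin{proof}
Assume that $u:=-x>0$ and $|\ell|>1$, and put $s=u+b-1>-1$. Then $-y=s+1+e\ge s$ and $|y+e-0.15|=u+b+0.15=s+1.15$. By (\ref{eq:gap}) we must show that
\begin{equation}\label{eq:Bgoal}
64u(\ell^2-1)\le y^2(s+1.15)^2.
\end{equation}
Substituting for $e$ gives $8\ell=4+2\sqrt2+2s+y$, and so
\[ y<8\ell\le4+2\sqrt2+s. \]
If $\ell<-1$, then $64\ell^2\le y^2$ and $(s+1.15)^2\ge4u(b+0.15)\ge u$, which gives (\ref{eq:Bgoal}).

If $\ell>1$, then $s>0$ and $y^2\ge s^2$. Also $(s+1.15)^2\ge u(2s+2.3-u)\ge u(s+1.5)$, because $b\ge0.2$. Now (\ref{eq:Bgoal}) follows from
\[ s^2(s+1.5)-\big((s+4+2\sqrt2)^2-64\big)=\tfrac12(s+4-4\sqrt2)^2+(s+4)(s-2)^2\ge0.\qedhere \]
\end{proof}

\begin{lem}\label{lem:C}
Let $0\le b\le1$ and $e,y\in\R$. Set $x=b+e+y$ and $z=(1+2e+4y)/8$. Then
\[ |x|\ge\tfrac12\,x(3z-z^3)-\tfrac1{1000}\,y^4. \]
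\end{lem}

\begin{proof}
The cubic $(3z-z^3)/2$ is at most $1$ for $z\ge-2$ and at least $-1$ for $z\le2$. So we may assume that $|z|>2$ and $xz<0$. Since $y=4z-x+b-\frac12$, we then have $|y|\ge|x|+4|z|-\frac12\ge|x|+\frac{15}4|z|$. By (\ref{eq:amgm}),
\[ \tfrac12\,x(3z-z^3)\le\tfrac12|x||z|^3\le\tfrac{27}{512}\left(\tfrac4{15}\right)^3y^4=\tfrac1{1000}\,y^4.\qedhere \]
\end{proof}

\subsection{Proof of the moment inequality}

We now prove Proposition~\ref{prop:moment}. After rescaling, relabelling and possibly changing the sign of $X$, we may assume that $\lambda_1=1$ and $|\lambda_j|\le1$ for all $j$. Write $e_j=E_j-1$ and separate the leading term from the rest:
\[ X=b+e_1+Y,\qquad b:=\E X,\qquad Y:=\sum_{j\ge2}\lambda_je_j. \]
Also set
\[ v:=\sum_{j\ge2}\lambda_j^2,\qquad q_3:=\sum_{j\ge2}\lambda_j^3,\qquad q_4:=\sum_{j\ge2}\lambda_j^4,\qquad m:=\E X^2=1+v+b^2. \]
By (\ref{eq:moments}), polynomials of degree at most four can be averaged as if the $e_j$ were independent, with first four moments $0,1,2,9$. Thus
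\[ \E Y^2=v,\qquad\E Y^3=2q_3,\qquad\E Y^4=3v^2+6q_4\le9v^2. \]
Similarly, for any affine form $L=\ell_0-\sum_j\ell_je_j$,
\begin{equation}\label{eq:XL}
\E XL^2=b\Big(\ell_0^2+\sum_j\ell_j^2\Big)-2\ell_0\sum_j\lambda_j\ell_j+2\sum_j\lambda_j\ell_j^2,
\end{equation}
where the sums run over $j\ge1$. We control $q_3$ and $q_4$ by convexity. If $\lambda_j\in[\mu_-,\mu_+]$ for all $j\ge2$, then for $\alpha\in\R$ and $\beta\ge0$,
\begin{equation}\label{eq:ends}
\alpha q_3+\beta q_4=\sum_{j\ge2}\lambda_j^2(\alpha\lambda_j+\beta\lambda_j^2)\le v\max_{\mu\in\{\mu_-,\mu_+\}}(\alpha\mu+\beta\mu^2).
\end{equation}

Suppose, for a contradiction, that
\begin{equation}\label{eq:contra}
\E|X|<c\sqrt m.
\end{equation}
The extremal case will turn out to be $v=0$, $b=b_0$. Steps 1--4 below confine $(v,b)$ to a triangle with a vertex at this point, and bound the positive coefficients of $Y$. Steps 5 and 6 then rule out the triangle. Decimals in inequalities are exact or rounded in the safe direction.

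\paragraph{Step 1: the first and fourth moments.}
Since $|b|\le\E|X|$, assumption (\ref{eq:contra}) gives $b^2<b_0^2(1+v)$, and hence
\begin{equation}\label{eq:bupper}
|b|<c\sqrt m<b_0\sqrt{1+v}\le b_0+0.21v.
\end{equation}
By (\ref{eq:berger}) we also have $\E X^4>m^2/c^2$. Direct expansion gives
\[ \E X^4=3m^2-2b^4+8b(1+q_3)+6(1+q_4). \]
With $\kappa:=c^{-2}-3=1+2\sqrt2$, it follows that
\begin{equation}\label{eq:H0}
6(1+q_4)+8b(1+q_3)>\kappa m^2\ge\kappa(1+v)^2+2\kappa(1+v)b^2.
\end{equation}
Apply (\ref{eq:ends}) and then maximise over $b$. We find that whenever $[\mu_-,\mu_+]$ contains all the $\lambda_j$ with $j\ge2$, at least one $\mu\in\{\mu_-,\mu_+\}$ satisfies
\begin{equation}\label{eq:H}
6(1+v\mu^2)+\frac8\kappa\cdot\frac{(1+v\mu)^2}{1+v}>\kappa(1+v)^2.
\end{equation}
Taking $\mu_\pm=\pm1$ gives $\kappa(1+v)<6+8/\kappa$. Hence $v<9/8$, and $|b|<1$ by (\ref{eq:bupper}).

We also note that $b>0$ if $v\ge1/2$. Indeed, $1+v^2\le\frac59(1+v)^2$ for $\frac12\le v\le2$, and $q_4\le v^2$. So (\ref{eq:H0}) gives $8b(1+q_3)>\frac94(\kappa-\frac{10}3)>1$. As $1+q_3\ge1-v>-\frac18$ and $|b|<1$, this forces $b>0$.

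\paragraph{Step 2: a lower bound on the mean.}
We claim that
\begin{equation}\label{eq:blower}
b>b_0-\tfrac23v\qquad\text{if }v\le\tfrac12.
\end{equation}
Suppose instead that $v\le\frac12$ and $d:=b_0-b\ge\frac23v$. By (\ref{eq:bupper}), $|b|<c\sqrt m<0.51$, so $d<1$. Put
\[ \nu=\frac{4+2b}{1+b}\ge2+\sqrt2,\qquad L=1-\frac{E_1}\nu. \]
Equation (\ref{eq:XL}) gives $\E XL^2=(b^2+2b-1)/(4+2b)$, and therefore $\E X(1-2L^2)=1/(2+b)$.

We have $L\le1$ because $E_1\ge0$. If $L<-1$, then $X=Y+\nu|L|+(\nu-1+b)\ge Y+\nu|L|$. Lemma~\ref{lem:A} now yields
\[ c\sqrt m>\E|X|\ge\frac1{2+b}-\frac{9v^2}{12\nu^3}\ge\frac1{2+b}-0.019v^2. \]
Moving the last term to the left, squaring, and using $c\sqrt m<0.51$ and $v\le\frac12$, we obtain
\[ m+0.14v^2>\frac1{c^2(2+b)^2}=\frac{1+b_0^2}{(1-b_0d)^2}\ge(1+b_0^2)(1+2b_0d+3b_0^2d^2). \]
Since $m=v+1+b_0^2-2b_0d+d^2$, this implies
\[ v+0.14v^2>1.79d-0.4d^2\ge1.19v-0.18v^2. \]
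Here we used that $1.79d-0.4d^2$ is increasing on $[0,1]$. The resulting inequality is false for $0\le v\le\frac12$, which proves (\ref{eq:blower}). Together with Step 1, this shows that $b>0$ in all cases.

\paragraph{Step 3: there is no second large positive coefficient.}
Let $w=\max(v,0.3)$ and $\Lambda=0.12+0.6w\ge0.3$. We claim that
\begin{equation}\label{eq:Lambda}
\lambda_j<\Lambda\qquad\text{for all }j\ge2.
\end{equation}
Suppose that $\lambda_2\ge\Lambda$, and take $L=1-E_1/4-E_2/8\le1$. By (\ref{eq:XL}),
\[ \E X(1-2L^2)=\frac38+\frac{\lambda_2}4+\frac b{16}. \]
Put $Y'=Y-\lambda_2e_2$ and $\nu=\min(4,8\Lambda)\ge2.4$. If $L<-1$, then $E_1+\lambda_2E_2\ge\nu(1+|L|)$, so
\[ X=Y'+E_1+\lambda_2E_2-1-\lambda_2+b\ge Y'+\nu|L|. \]
Lemma~\ref{lem:A} therefore applies with $y=Y'$. The mean of its correction term satisfies
\[ \frac{\E Y'^4}{12\nu^3}\le\frac{3(w-\Lambda^2)^2}{4\nu^3}<0.003. \]
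To check the last inequality, note that $w-\Lambda^2=\frac53\Lambda-0.2-\Lambda^2$. This is at most $\frac12$, which suffices when $\nu=4$. It is also at most $(\frac53-2\sqrt{0.2})\Lambda<0.773\Lambda$, which suffices when $\nu=8\Lambda$ because $\Lambda\ge0.3$.

Writing $r=\sqrt{1+w}$, we conclude that
\[ \E|X|-\frac b{16}\ge0.372+\frac\Lambda4=0.252+0.15r^2\ge2\sqrt{0.0378}\,r>0.3888\,r. \]
On the other hand, $0<b<b_0r$, so convexity in $b$ gives
\[ c\sqrt m-\frac b{16}\le c\sqrt{r^2+b^2}-\frac b{16}\le r\max\Big(c,\frac{15b_0}{16}\Big)<0.3884\,r. \]
These two bounds contradict (\ref{eq:contra}), so (\ref{eq:Lambda}) holds.

\paragraph{Step 4: $v<1/2$.}
Suppose that $\frac12\le v<\frac98$. By (\ref{eq:Lambda}), inequality (\ref{eq:H}) holds for $\mu=-\sqrt v$ or for $\mu=0.12+0.6v$.

In the first case $|1+v\mu|\le0.65$. The left side of (\ref{eq:H}), divided by $(1+v)^2$, is then at most
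\[ \frac{10}3+2.09\cdot\frac{0.65^2}{1.5^3}<3.6<\kappa. \]
In the second case the left side of (\ref{eq:H}) is a convex function of $v$. It is less than $8.57$ at $v=\frac12$ and less than $13.8$ at $v=\frac98$. The right side is at least its tangent line $\kappa(3v+\frac34)$, which exceeds $8.61$ and $15.7$ at these two points. So (\ref{eq:H}) fails in both cases.

We are left with the triangle
\begin{equation}\label{eq:triangle}
0\le v\le\tfrac12,\qquad b_0-\tfrac23v\le b\le b_0+0.21v.
\end{equation}

\paragraph{Step 5: the range $v\le0.3$.}
Here $0.2<b<1$, so we can apply Lemma~\ref{lem:B} with $e=e_1$ and $y=Y$. For $L=(1+\sqrt2-e_1)/4-Y/8$ we calculate
\begin{align*}
\E X(1-2L^2)&=\frac{\sqrt2}4+c^2b+\Big(\frac{1+\sqrt2}8-\frac b{32}\Big)v-\frac{q_3}{16},\\
\E Y^2(Y+e_1-0.15)^2&=1.0225v+3v^2-0.6q_3+6q_4.
\end{align*}
The AM--GM inequality gives
\[ c\sqrt m\le\frac{\sqrt2}8(m+1+b_0^2)=\frac{\sqrt2}4+c^2b+\frac{\sqrt2}8\big(v+(b-b_0)^2\big). \]
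Combining these,
\[ 32\big(\E|X|-c\sqrt m\big)\ge(2.9775-b-3v)v-4\sqrt2(b-b_0)^2-(1.4q_3+6q_4). \]
By (\ref{eq:Lambda}), the $\lambda_j$ with $j\ge2$ lie in $[-\sqrt{0.3},0.3]$, so (\ref{eq:ends}) gives $1.4q_3+6q_4\le1.04v$. As $3v\le0.9$, we get
\[ 32\big(\E|X|-c\sqrt m\big)\ge(1.0375-b)v-4\sqrt2(b-b_0)^2. \]
The right side is concave in $b$. It is at least $v(0.62-1.85v)$ at $b=b_0-\frac23v$, and at least $v(0.62-0.46v)$ at $b=b_0+0.21v$. Both are nonnegative for $v\le0.3$, contradicting (\ref{eq:contra}).

\paragraph{Step 6: the range $0.3\le v\le0.5$.}
Now $0.08\le b\le0.52$, and we apply Lemma~\ref{lem:C}. For $Z=(1+2e_1+4Y)/8$ we have $\E XZ=\frac b8+\frac14+\frac v2$, and
\[ \E Z^3=\frac{29}{512}+\frac{3v}{32}+\frac{q_3}4,\qquad\E e_1Z^3=\frac{51}{256}+\frac{3v}{16},\qquad\E YZ^3=\frac{15v}{128}+\frac{3q_3}{16}+\frac{\E Y^4}8. \]
Hence
\begin{equation}\label{eq:step6}
\E|X|\ge\frac{141}{512}+\frac{153}{256}v+b\Big(\frac{163}{1024}-\frac{3v}{64}\Big)-0.1905v^2-\Big[\Big(\frac3{32}+\frac b8\Big)q_3+0.381q_4\Big].
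\end{equation}
The term in square brackets is at most $(0.225+b/8)v^2$. By (\ref{eq:ends}) and (\ref{eq:Lambda}), it suffices to check that
\[ \Big(\frac3{32}+\frac b8\Big)\mu+0.381\mu^2\le\Big(0.225+\frac b8\Big)v \]
for $\mu=0.12+0.6v$ and for $\mu=-\sqrt v$. In the first case $\mu\le v$, and $\frac3{32}\mu+0.381\mu^2\le0.225v$ holds at $v=0.3$ and $v=0.5$, hence in between by convexity. In the second case, $\sqrt v\ge\sqrt2\,v$ and $b\ge0.08$ show that the left side is at most $0.235v$, while the right side is at least $0.235v$.

Next, $c\sqrt m\le c(m+1.44)/2.4\le0.1595(2.44+v+b^2)$. Subtracting this from (\ref{eq:step6}) gives $\E|X|-c\sqrt m\ge F(v,b)$, where
\[ F(v,b):=-0.1142+0.4375v-0.416v^2+b\Big(0.159-0.047v-\frac{v^2}8\Big)-0.1595b^2. \]
For $0\le v\le0.5$ and $b\ge0$ we have $F_{vv}\le-0.832$, $F_{bb}=-0.319$ and $|F_{vb}|\le0.172$, so $F$ is concave there. The remaining part of (\ref{eq:triangle}) lies in the convex hull of the following four points.
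\[
\begin{array}{c|cccc}
(v,b)&(0.3,\,0.214)&(0.3,\,0.478)&(0.5,\,0.08)&(0.5,\,0.52)\\\hline
\text{lower bound on }F&0.0009&0.007&0.007&0.011
\end{array}
\]
Thus $F>0$ on this region. This contradicts (\ref{eq:contra}) and completes the proofs of Proposition~\ref{prop:moment} and Theorem~\ref{thm:one}. \qed

\subsection{Extremal designs}

To show that $c$ is optimal we construct a design on which $\bracket{\psi}{\Delta}{\psi}$ is never negative, although $\Delta$ has a substantial negative part. Such a design learns nothing beyond $\tr\Delta$. The construction uses the classical Gauss--Radau quadrature rule.

\begin{lem}\label{lem:extremal}
For each $n\ge2$ there are a 4-design $M_n$ and a Hermitian operator $\Delta_n$ on $\C^n$ such that, as $n\to\infty$,
\[ \|\Delta_n\|_{M_n}=\tr\Delta_n\to b_0,\qquad\tr\Delta_n^2\to1. \]
Consequently $\|\Delta_n\|_{M_n}/\|\Delta_n\|_{2(1)}\to c$.
\end{lem}

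\begin{proof}
Up to a phase, a Haar-random vector can be written as
\begin{equation}\label{eq:psi}
\ket\psi=\sqrt x\ket1+\sqrt{1-x}\ket\phi.
\end{equation}
Here $x$ has density $(n-1)(1-x)^{n-2}$ on $[0,1]$, and $\ket\phi$ is an independent uniformly random unit vector orthogonal to $\ket1$. The average of $\proj\psi^{\otimes4}$ over $\phi$ is a polynomial in $x$ of degree at most four, since terms with different numbers of factors $\phi$ and $\bar\phi$ vanish. We may therefore replace $x$ by any random variable in $[0,1]$ with the same first four moments.

The polynomial
\[ Q(x)=(n+2)(n+3)x^2-4(n+2)x+2 \]
is orthogonal to $1$ and $x$ with respect to the weight $(1-x)^{n-1}$ on $[0,1]$. Its roots $t<t'$ therefore lie in $(0,1)$, and
\[ t=\frac{2-\sqrt{2(n+1)/(n+2)}}{n+3},\qquad nt\to2-\sqrt2. \]
Any polynomial $P$ of degree at most four differs from its quadratic interpolant at $t,t',1$ by $(1-x)Q(x)$ times an affine function. This difference has mean zero, so there are weights $\omega_1,\omega_2,\omega_3$ such that
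\[ \E P(x)=\omega_1P(t)+\omega_2P(t')+\omega_3P(1) \]
for all such $P$. Taking $P$ to be $(1-x)(x-t')^2$, $(1-x)(x-t)^2$, $Q^2$ and $1$ shows that the weights are positive and sum to one.

Now draw $x$ in (\ref{eq:psi}) from this three-point distribution. The average of $\proj\psi^{\otimes4}$ is unchanged. By Carath\'eodory's theorem it is also a finite convex combination of operators $\proj{\psi_i}^{\otimes4}$, with each $\psi_i$ in the support of the new distribution. This defines a 4-design $M_n$ with $|\ip1{\psi_i}|^2\ge t$ for all $i$.

Let $\Delta_n=\proj1-tI$. Then $\bracket{\psi_i}{\Delta_n}{\psi_i}\ge0$ for all $i$, so $\|\Delta_n\|_{M_n}=\tr\Delta_n=1-nt\to b_0$. Finally, $\tr\Delta_n^2=1-2t+nt^2\to1$.
\end{proof}

\subsection{From one party to $k$ parties}

Lower bounds of the form in Theorem~\ref{thm:one} multiply under tensor products. The reason is Minkowski's inequality, used in the same way as in the standard tensorisation of hypercontractive inequalities~\cite{beckner}. Applying this argument directly to the $L^1$ bound means that no multipartite fourth moment has to be estimated.

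\begin{lem}\label{lem:tensor}
For $j=1,\dots,k$, let $H_j$ be a finite-dimensional real Hilbert space, and let $T_j:H_j\to L^1(\Omega_j)$ be a linear map with $\|T_jh\|_1\ge c_j\|h\|$ for all $h$, where $c_j\ge0$. Then
\[ \|(T_1\otimes\dots\otimes T_k)h\|_1\ge c_1\cdots c_k\|h\| \]
for all $h$ in the Hilbert space tensor product $H_1\otimes\dots\otimes H_k$.
\end{lem}

\begin{proof}
By induction it suffices to take $k=2$. Write $h=\sum_af_a\otimes h_a$, where $(f_a)$ is an orthonormal basis of $H_1$. Then
\begin{align*}
\|(T_1\otimes T_2)h\|_1&=\int_{\Omega_2}\Big\|T_1\sum_a(T_2h_a)(\omega)f_a\Big\|_1d\omega\ge c_1\int_{\Omega_2}\Big(\sum_a|(T_2h_a)(\omega)|^2\Big)^{1/2}d\omega\\
&\ge c_1\Big(\sum_a\|T_2h_a\|_1^2\Big)^{1/2}\ge c_1c_2\|h\|.
\end{align*}
The second inequality is Minkowski's, and the other two are the hypotheses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H_j$ be the space of Hermitian operators on $\C^{n_j}$, with inner product $\langle A,B\rangle=\tr A\tr B+\tr AB$. The real tensor product of these spaces is the space of Hermitian operators on the whole system. Its inner product is $\sum_S\tr(\tr_SA\,\tr_SB)$, as one checks on product operators, so its norm is $\|\cdot\|_{2(k)}$. Let $T_jA=(\tr M^j_iA)_i$, where $M^j$ is the $j$'th design. Theorem~\ref{thm:one} and Lemma~\ref{lem:tensor} give $\|\Delta\|_M\ge c^k\|\Delta\|_{2(k)}$.

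For optimality, take $M=M_n^{\otimes k}$ and $\Delta=\Delta_n^{\otimes k}$ from Lemma~\ref{lem:extremal}. Both norms are multiplicative on product operators, so their ratio tends to $c^k$.
\end{proof}

Restricting to equal prior probabilities does not improve the base of the exponential. Indeed, replacing one factor $\Delta_n$ by a nonzero traceless operator makes $\Delta$ traceless. By the upper bound in Theorem~\ref{thm:lw}, the ratio of the two norms is then at most $c^{k-1}+o(1)$.

\section{The bias of products of uniform measurements}\label{sec:uniform}

For the uniform POVM, the variables $E_j$ in (\ref{eq:X}) are independent exponentials. The variable $X$ is therefore log-concave~\cite{prekopa}, and
\begin{equation}\label{eq:Udict}
\E|X|=\|\Delta\|_U,\qquad\E X^2=\|\Delta\|_{2(1)}^2,\qquad\Var X=\|\Delta\|_2^2.
\end{equation}
Below, $E$ and $E'$ denote independent exponential variables of mean one. The comparison of the first two quantities in (\ref{eq:Udict}) is covered by the following result.

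\begin{thm}[Murawski~\cite{murawski}]\label{thm:murawski}
For $p>q>0$, the supremum of $(\E|X|^p)^{1/p}/(\E|X|^q)^{1/q}$ over nonzero log-concave real random variables is attained at $X=E-a$ for some $a\in\R$.
\end{thm}

For $a\ge0$ we have $\E|E-a|=a-1+2e^{-a}$ and $\E(E-a)^2=1+(1-a)^2$. For $a<0$ the ratio $\E|E-a|/(\E(E-a)^2)^{1/2}$ is larger than at $a=0$. So every log-concave $X$ satisfies $\E|X|\ge\gamma(\E X^2)^{1/2}$, with $\gamma$ as in (\ref{eq:gamma}).

We also need a comparison with the variance. The version with constant $1/2$ appears in~\cite{pinelis}. We have not found the sharp version in the literature, so we prove it. The proof uses the standard method of counting crossings of distribution functions~\cite{bmp}, with the two-sided exponential distributions that also serve as extremisers in~\cite{eitan}.

\begin{lem}\label{lem:ln2}
Every log-concave real random variable satisfies $\E|X|\ge(\ln2)\sqrt{\Var X}$.
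\end{lem}

\begin{proof}
We may assume that $X$ is not constant. Subtracting the median does not increase $\E|X|$, so assume that the median is $0$. By reflecting and rescaling, assume also that the positive and negative parts of $X$ satisfy $\E X_-\le\E X_+=\frac12$. The functions $S(t)=\Pr[X>t]$ and $G(t)=1-S(t)$ are log-concave~\cite{prekopa}.

The function $\ln(2e^tS(t))$ is concave and vanishes at $0$. It is nonnegative at some $t>0$, because $S(t)$ and $e^{-t}/2$ have the same integral over $[0,\infty)$. This has two consequences. First, $S(t)-e^{-t}/2$ changes sign at most once on $[0,\infty)$, from positive to negative, so
\[ \E X_+^2=2\int_0^\infty tS(t)\,dt\le1. \]
Second, $G(t)\ge1-e^{-t}/2$ for $t\le0$. Integrating over $[-\ln2,0]$ gives $\E X_-\ge\ln2-\frac12$.

For $\beta\in[0,1]$, put $m_\beta=\ln(2/(1+\beta))$ and $W=E-\beta E'-m_\beta$. The distribution function $G_\beta$ of $W$ equals $1-e^{-t}/2$ for $t\ge-m_\beta$. For $t\le-m_\beta$ it is log-affine, or zero if $\beta=0$. Thus
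\[ \E W_+=\tfrac12,\qquad\E W_+^2=1,\qquad\E W_-=\beta+m_\beta-\tfrac12. \]
The last quantity runs continuously from $\ln2-\frac12$ to $\frac12$, so we can choose $\beta$ with $\E W_-=\E X_-$.

We have $G\ge G_\beta$ on $[-m_\beta,0]$. By log-concavity of $G$, the set $\{t\le0:G(t)\ge G_\beta(t)\}$ is therefore an interval ending at $0$. Since $G$ and $G_\beta$ have the same integral over $(-\infty,0]$, it follows that
\[ \E X_-^2=2\int_{-\infty}^0|t|G(t)\,dt\le2\int_{-\infty}^0|t|G_\beta(t)\,dt=\E W_-^2. \]
As $\E X=\E W$, we obtain $\Var X\le\Var W=1+\beta^2$, while $\E|X|=\beta+m_\beta$.

It remains to check that $\beta+m_\beta\ge(\ln2)\sqrt{1+\beta^2}$. Equality holds at $\beta=0$. The derivatives of the two sides satisfy $\beta/(1+\beta)\ge(\ln2)\beta/\sqrt{1+\beta^2}$, because $1+\beta\le\sqrt{2(1+\beta^2)}$ and $\ln2<1/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
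For $k=1$, the two lower bounds follow from (\ref{eq:Udict}), Theorem~\ref{thm:murawski} and Lemma~\ref{lem:ln2}. Lemma~\ref{lem:tensor} extends them to all $k$. For the first bound we use the same inner product as in the proof of Theorem~\ref{thm:main}, and for the second we use $\langle A,B\rangle=\tr AB$.

For the converse we use the averaging argument of~\cite{mww}. Let $N$ be any POVM on $\C^n$ and let $A$ be Hermitian. Splitting the elements of $N$ into rank-one operators can only increase the bias. Averaging over Haar-random unitaries $V$ therefore gives $\E\|VAV^\dagger\|_N\le\|A\|_U$, so some conjugate of $A$ has bias at most $\|A\|_U$ under $N$.

Take $A=\proj1-aI/n$. As $n\to\infty$,
\[ \|A\|_U=\E\Big|E_1-\frac an\sum_jE_j\Big|\to\E|E-a|,\qquad\|A\|_{2(1)}^2\to1+(1-a)^2,\qquad\|A\|_2\to1. \]
If $a$ is the minimiser in (\ref{eq:gamma}), then $\|A\|_U/\|A\|_{2(1)}\to\gamma$. If $a=\ln2$, then $\|A\|_U/\|A\|_2\to\ln2$. Given a product POVM $M$, choose a suitable conjugate of $A$ for each factor. The tensor products of these conjugates, for the two values of $a$, are the required $\Delta$ and $\Delta'$.
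\end{proof}

\section{Outlook}

Measured against $\|\cdot\|_{2(k)}$, the worst 4-designs retain a factor $\sin(\pi/8)$ per party, and the best fixed product measurements retain a factor $\gamma$. In both cases the hardest operators in large dimension are products of a rank-one projector minus a multiple of the identity. By Lemma~\ref{lem:tensor}, the corresponding question for $t$-designs with $t\ge5$ is also a one-party moment problem, which we have not solved.

We have not determined the optimal constants in a fixed local dimension, or the constant for 4-designs relative to the ordinary Hilbert--Schmidt norm. Theorem~\ref{thm:main} and Lemma~\ref{lem:extremal} place the latter between $0.382$ and $0.415$ per party. Finally, the converse in Theorem~\ref{thm:uniform} concerns measurements chosen before $\Delta$ is known. It would be interesting to know how far the base $\ln2$ can be raised when the local measurements may depend on $\Delta$.

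\end{document}
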